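\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\SL{\mathrm{SL}_2(\R)}
\def\SO{\mathrm{SO}_2(\R)}
\def\id{\mathrm{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{ThmOdd}{Theorem 1 a)}
\newtheorem*{ThmEven}{Theorem 1 b)}
\newtheorem*{ThmAll}{Theorem 1$'$}
\newtheorem*{ThmInf}{Theorem 2}
\newtheorem*{CorIntro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{The Veech groups of Finster's coverings of the regular n-gon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Finster constructed translation coverings of every degree $d\geq 2$ of the regular
double-$n$-gon ($n\geq5$ odd) and of the regular $n$-gon ($n\geq8$ even), and proved that
their Veech group does not depend on $d$. We give a short and elementary proof of this
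theorem, including the explicit generators. One argument covers both parities of $n$ and
all degrees, finite or infinite. It does not use the Veech group of the base surface.
\end{abstract}

\section{Introduction}

A rational billiard table unfolds to a \textit{translation surface} (see \cite{ZK75}).
When the \textit{Veech group} of this surface is a lattice, every direction on it is
periodic or uniquely ergodic (see \cite{Vee89}). The classical examples are the regular
double-$n$-gon for odd $n\geq5$ and the regular $n$-gon for even $n\geq8$. Both will be
called $X_n$, and $n$ always lies in one of these two ranges.

In \cite{Fin10}, Finster slits $d\geq2$ copies of $X_n$ along two edges and reglues them to
a covering surface $Y_{n,d}$. Its Veech group is described by the identity matrix $I$ and
$$R=\begin{pmatrix}\cos\frac{\pi}{n}&-\sin\frac{\pi}{n}\\
\sin\frac{\pi}{n}&\cos\frac{\pi}{n}\end{pmatrix},\qquad
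T=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad \lambda=2\cot\frac{\pi}{n}\,.$$
We reprove the following results of that paper.

\begin{ThmOdd}
Let $n\geq5$ be odd and $d\geq2$. Then $Y_{n,d}$ has the Veech group
$$\Gamma_n:=\big\langle -I,\;T,\;R^jT^2R^{-j}\ \ (1\leq j\leq\tfrac{n-1}{2})\big\rangle\,.$$
\end{ThmOdd}

\begin{ThmEven}
Let $n\geq8$ be even and $d\geq2$. Then $Y_{n,d}$ has the Veech group
\begin{align*}
\Gamma_n:=\big\langle -I,\;T,\;&R^{2l}T^2R^{-2l}\ \ (1\leq l\leq\tfrac{n-2}{2}),\\
&R^{2l}(T^{-1}R^2)^2R^{-2l}\ \ (0\leq l\leq\tfrac{n-2}{2})\big\rangle\,.
\end{align*}
\end{ThmEven}

This determines the topology of the associated \textit{Teichm\"uller curve}.

\begin{CorIntro}
The quotient $\HH/\Gamma_n$ is a sphere with $\lfloor n/2\rfloor+1$ cusps.
\end{CorIntro}

With infinitely many copies of $X_n$, the construction yields a surface $Y_{n,\infty}$.

\begin{ThmInf}
The infinite surface $Y_{n,\infty}$ also has the Veech group $\Gamma_n$, and this group is
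a lattice.
\end{ThmInf}

The proof in \cite{Fin10}, which is the only one we know of, starts from Veech's
computation of $\Gamma(X_n)$. It obtains $\Gamma(Y_{n,d})\subseteq\Gamma(X_n)$ from
M\"oller's theorem on primitive surfaces \cite{Moe06} or, to include $d=\infty$, from the
list of inclusions between triangle groups \cite{Si72}. The cosets of $\Gamma_n$ are found
by Schreier's method from a presentation of $\Gamma(X_n)$. They are told apart by moduli
and heights of cylinders, where $d=2$ and $d=4$ are special cases. The case of even $n$ is
given in outline and needs further arguments for the vertical direction. Algorithms that
treat one finite covering at a time are given in \cite{Fr08}, \cite{Shi11} and
\cite{AAH18}.

We use none of these tools. The cosets come from a short induction with one matrix
identity, which also shows that the vertical twist is a redundant generator. Rotations are
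excluded because an isometry must preserve the tiling by $n$-gons, and hence the slits.
A shortest vector argument then turns any element of the Veech group into a rotation. The
only fact we quote in determining the Veech groups is that a compact translation surface
has finitely many saddle connections of bounded length. For the lattice property and the
cusps we also quote Hecke's description of his groups.

Several ingredients are borrowed. Step~1 below and the map with derivative $-I$ are from
\cite{Fin10}, and Step~3 recasts the horizontal shear used there as a regluing. Bounding a
Veech group by means of saddle connection vectors is an idea from \cite{Vor96}, also used
in \cite{Fin10}. The inequality in Step~4 is the classical reduction to a fundamental
domain of a Hecke group (see \cite{Hec36}). For even $n$, a different reduction, in terms
of angles, is applied to coverings of $X_n$ in \cite{Shi11}.

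\section{Definitions and preliminaries.}

We only fix the terms needed below and refer to \cite{Vor96} for background.

Our \textit{translation surfaces} are connected and are glued by translations from finitely
or countably many congruent regular polygons. The vertices are the \textit{singular
points}; in all our surfaces their angle is greater than $2\pi$, possibly infinite. An
\textit{affine map} is a homeomorphism that respects the singular points and elsewhere has
the form $z\mapsto Az+z_0$ in charts, with a fixed \textit{derivative} $A\in\SL$. The
\textit{Veech group} $\Gamma(Y)$ consists of the derivatives of the affine maps $Y\to Y$.

A \textit{saddle connection} is a straight segment that joins singular points and has none
in its interior. Let $V(Y)\subset\R^2$ be the set of vectors of the oriented saddle
connections. Affine maps permute the saddle connections, so $\Gamma(Y)$ preserves $V(Y)$.
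If $Y$ is compact, every disc contains only finitely many points of $V(Y)$ (see
\cite{Vor96}, Proposition~3.1).

A \textit{translation covering} $Y\to X$ restricts to an unramified covering between the
complements of the singular points, given in charts by translations. Saddle connections
can be projected and lifted along it, so $V(Y)=V(X)$.

Throughout we write
$$\alpha=\frac{\pi}{n},\qquad c=\cos\alpha,\qquad s=\sin\alpha,\qquad
v_j=R^j\begin{pmatrix}1\\0\end{pmatrix},\qquad T_j=R^jTR^{-j}.$$
Thus $T_j$ is the shear in direction $v_j$ with factor $\lambda=2c/s$. We have $R^n=-I$.
The matrix $TR^{-1}$ has trace $2c-\lambda s=0$, so its square is $-I$, that is
\begin{equation}\label{eq:rel}
TR^{-1}T=-R\,.
\end{equation}

\section{The base surfaces.}

Let $P$ be a regular $n$-gon with sides of length $1$, centred at the origin, and let
$Q=-P$. Call the sides of $P$ in counter-clockwise order $x_0,x_1,\dots$, and put
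$x_k'=-x_k$.
\begin{itemize}
\item For odd $n$, the side $x_0$ is horizontal and lies at the bottom of $P$. We treat $P$
and $Q$ as disjoint polygons and glue $x_k$ to $x_k'$ for $0\leq k<n$.
\item For even $n$, the side $x_0$ starts on the positive horizontal axis. Now $P$ and $Q$
are the same polygon, and we glue $x_k$ to $x_k'$ for $0\leq k<n/2$.
\end{itemize}
The result is the surface $X_n$ of \cite{Fin10}, up to scale. A glued pair of sides is an
\textit{edge} of $X_n$. In both cases the symmetry axes of $P$ are the lines $v_j^\perp$.

\subsection{Cylinders.}

Cut $P$ and $Q$ along all diagonals parallel to $v_j$. Each piece $D$ of $P$ is a
trapezoid, where we allow one base to be a point. Its two legs are sides of $P$, and the
reflection in $v_j^\perp$ exchanges them. In $X_n$ they are glued to the legs of $-D$, so
$D$ and $-D$ together form a cylinder in direction $v_j$. For even $n$ it may happen that
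$D=-D$; then the two legs give the same edge.

\begin{lemma}\label{lem:trap}
If such a trapezoid has height $h$, then its midline has length $\lambda h/2$.
\end{lemma}

\begin{proof}
Let $r$ be the circumradius. Seen from the origin, the ends of a leg make angles
$\beta-\alpha$ and $\beta+\alpha$ with the axis $v_j^\perp$. So
$h=r\cos(\beta-\alpha)-r\cos(\beta+\alpha)=2rs\sin\beta$, and the midline has length
$r\sin(\beta-\alpha)+r\sin(\beta+\alpha)=2rc\sin\beta$.
\end{proof}

\subsection{Short saddle connections.}

Put $V=V(X_n)$.

\begin{lemma}\label{lem:short}
Every saddle connection of $X_n$ other than an edge has length at least $2c$. In
particular, the edges are the only saddle connections of length $1$.
\end{lemma}

\begin{proof}
Let $p_0,p_1,\dots$ be the consecutive vertices of $P$. A side not containing $p_0$ has
distance at least $1$ from $p_0$. Indeed, by symmetry it suffices to look at the side
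$p_kp_{k+1}$ with $1\leq k<n/2$. If $k+1\leq n/2$, then the angle $\pi-(k+1)\alpha$ of the
triangle $p_0p_kp_{k+1}$ at $p_k$ is not acute, and the distance is $|p_k-p_0|\geq1$.
Otherwise the side lies opposite $p_0$, and the distance exceeds the diameter
$\cot\alpha>1$ of the incircle.

A saddle connection that crosses an edge therefore runs for a length of at least $1$ before
the first crossing, and again after the last one. So its length is at least $2$. The
remaining saddle connections are the edges and the diagonals, and the shortest diagonals
have length $2c>1$.
\end{proof}

\begin{lemma}\label{lem:vj}
Each $v_j$ lies in $V\cup\frac{1}{2c}V$, and $|Av_j|\geq1$ for every matrix $A$ with
$AV=V$.
\end{lemma}

\begin{proof}
If $v_j$ is parallel to a side of $P$, then $v_j$ and $Av_j$ lie in $V$, and
Lemma~\ref{lem:short} applies. Otherwise $n\geq8$ is even and $v_j^\perp$ passes through a
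vertex. The two diagonals parallel to $v_j$ that are nearest to this vertex have lengths
$\sin(2\alpha)/s$ and $\sin(4\alpha)/s$. So $V$ contains $w=2c\,v_j$ and $\mu w$, where
$\mu=2\cos2\alpha$. Since $1<\mu<2c$, the vector $\mu Aw\in V$ cannot have length $\mu$, by
Lemma~\ref{lem:short}. Hence $|Aw|\neq1$, and the same lemma gives $|Aw|\geq2c$.
\end{proof}

\section{The series of coverings.}

\subsection{Definition of the coverings.}

The coverings in \cite{Fin10} are slit along the edges $x_{k_1}$ and $x_{k_2}$, where
$$(k_1,k_2)=\begin{cases}
(\frac{n-1}{2},\frac{n+1}{2})&\text{if $n$ is odd,}\\[2pt]
(\frac n4-1,\frac n4)&\text{if $n\equiv0\bmod4$,}\\[2pt]
(\frac{n-2}{4}-1,\frac{n-2}{4}+1)&\text{if $n\equiv2\bmod4$.}
\end{cases}$$
We call these two edges the \textit{slits}. In all three cases, $x_{k_1}$ is the right leg
and $x_{k_2}$ is the left leg of the topmost horizontal trapezoid of $P$. The upper base of
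this trapezoid is a side of $P$ if $n\equiv2\bmod4$, and a point otherwise.

Let $L_1$ and $L_2$ be the lines through the origin parallel to the slits. They are mirror
images in the vertical axis. They meet at the angle $2\pi/n$ with $n\geq5$ in the first two
cases, and at the angle $4\pi/n$ with $n\geq10$ in the third. Hence
\begin{equation}\label{eq:lines}
\begin{array}{c}
\text{$L_1$ and $L_2$ are neither equal nor perpendicular,}\\
\text{and their angle bisectors are the coordinate axes.}
\end{array}
\end{equation}

Let $a$ and $b$ be permutations of order $2$ of a finite or countable set $\Omega$ that
generate a transitive group. Permutations are composed from right to left. For each
$i\in\Omega$ take copies $P_i$ and $Q_i$ of $P$ and $Q$, with $P_i=Q_i$ for even $n$. We
call them \textit{tiles}; together they form \textit{sheet} $i$. Glue
\begin{itemize}
\item the side $x_{k_1}$ of $P_i$ to the side $x_{k_1}'$ of $Q_{a(i)}$,
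\item the side $x_{k_2}$ of $P_i$ to the side $x_{k_2}'$ of $Q_{b(i)}$,
\item all other sides within their own sheet, as in $X_n$.
\end{itemize}
This gives a translation covering $Y(a,b)\to X_n$. Renumbering the sheets shows that
conjugating $a$ and $b$ by the same permutation does not change the surface.

For $\Omega=\{0,\dots,d-1\}$, Finster's surface is $Y_{n,d}=Y(a,b)$ with
$$\begin{array}{lll}
a=(0\;1)(2\;3)\cdots(d-2\;\;d-1),&b=(1\;2)(3\;4)\cdots(d-1\;\;0)&\text{for even $d$,}\\[2pt]
a=(0\;1)(2\;3)\cdots(d-3\;\;d-2),&b=(1\;2)(3\;4)\cdots(d-2\;\;d-1)&\text{for odd $d$.}
\end{array}$$
We need only one more property of these pairs:
\begin{equation}\label{eq:swap}
\kappa a\kappa^{-1}=b\quad\text{and}\quad\kappa b\kappa^{-1}=a
\quad\text{for some permutation $\kappa$ of $\Omega$.}
\end{equation}
One can take $\kappa(i)=i+1\bmod d$ for even $d$, and $\kappa(i)=d-1-i$ for odd $d$.

\subsection{The Veech group of the odd and the even series.}

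Both parts of Theorem~1 are contained in the following statement.

\begin{ThmAll}
If $a$ and $b$ satisfy \eqref{eq:swap}, then $\Gamma(Y(a,b))=\Gamma_n$.
\end{ThmAll}

All the group theory we need is in the next lemma. Let $H=\langle R,T\rangle$.

\begin{lemma}\label{lem:cosets}
For both parities of $n$,
$$\Gamma_n=\big\langle -I,\;T,\;T_j^2\ \ (0<j<n/2)\big\rangle\qquad\text{and}\qquad
H=\bigcup_{j=0}^{n-1}\Gamma_nR^j\,.$$
Moreover, $\Gamma_nR^j\,T=\Gamma_nR^{-j}$ for all $j$.
\end{lemma}

\begin{proof}
Let $G$ be the group with the displayed generators. The coset $C_j=GR^j$ depends only on
$j$ modulo $n$. We show by induction on $0\leq j\leq n/2$ that right multiplication by $T$
exchanges $C_j$ and $C_{-j}$. For $j=0$ this holds because $T\in G$. For $j>0$, the
induction hypothesis and \eqref{eq:rel} give
$$C_{-j}\,T=C_{1-j}\,R^{-1}T=C_{j-1}\,TR^{-1}T=C_j\,.$$
If $j=n/2$, then $C_{-j}=C_j$ and there is nothing more to show. If $j<n/2$, then
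$T_j^2\in G$ means $C_jT^2=C_j$, so $C_jT=C_jT^{-1}=C_{-j}$.

Thus $R$ and $T$ both permute the cosets $C_j$, and their union is $H$. Also $C_jT^2=C_j$,
that is $T_j^2\in G$, for \emph{every} $j$.

For odd $n$ we have $G=\Gamma_n$ by definition. For even $n$, equation \eqref{eq:rel} gives
$T^{-1}R^2=-T_{-1}$, so $R^{2l}(T^{-1}R^2)^2R^{-2l}=T_{2l-1}^2$. The generators in
Theorem~1~b) are therefore $-I$, $T$ and the $T_j^2$ with $j\in\{-1,1,2,\dots,n-2\}$. They
lie in $G$ and include its generators, so again $G=\Gamma_n$.
\end{proof}

Write $Y=Y(a,b)$. We prove Theorem~1$'$ in four steps.

\subsubsection*{\boldmath Step 1: $T_j^2\in\Gamma(Y)$ for $0<j<n/2$}

The legs of a trapezoid in direction $v_j$ cannot be the two slits. Otherwise the
reflection in $v_j^\perp$ would exchange $L_1$ and $L_2$, and $v_j$ would be horizontal or
vertical by \eqref{eq:lines}. So the core curve of a cylinder of $X_n$ in direction $v_j$
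has at most one crossing with a slit, and going once around it permutes the sheets by
$\id$, $a$ or $b$.

Since $a^2=b^2=\id$, the surface $Y$ decomposes into cylinders in direction $v_j$ that
consist of one, two or four trapezoids. By Lemma~\ref{lem:trap}, such a cylinder of height
$h$ has circumference $\lambda h/2$, $\lambda h$ or $2\lambda h$. The shear with derivative
$T_j^2$ that fixes one boundary pointwise moves the other by $2\lambda h$, and so fixes it
pointwise too. These shears fit together to an affine map of $Y$.

\subsubsection*{\boldmath Step 2: The rotations in $\Gamma(Y)$ are exactly $I$ and $-I$}

Apply $z\mapsto-z$ in every sheet. This exchanges $x_k$ and $x_k'$, and it respects the
gluings because $a=a^{-1}$ and $b=b^{-1}$. Hence $-I\in\Gamma(Y)$.

Conversely, let $f$ be an affine map of $Y$ whose derivative $K$ is a rotation. It permutes
the saddle connections of length $1$. By Lemma~\ref{lem:short} these are the edges of the
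tiles, so $f$ permutes the tiles. It also permutes the sheets: for even $n$ the sheets are
the tiles, and for odd $n$ two tiles form a sheet if and only if they share at least three
edges.

Therefore $f$ permutes the edges that join two different sheets. All of them lie over the
slits, and both slits occur because $a,b\neq\id$. So $K$ preserves $\{L_1,L_2\}$. A
rotation can exchange two distinct lines only if they are perpendicular. By
\eqref{eq:lines} we get $KL_1=L_1$, so $K=\pm I$.

\subsubsection*{\boldmath Step 3: $T\in\Gamma(Y)$}

Let $D_i$ be the topmost horizontal trapezoid of $P_i$, and $E_i$ the lowest one of $Q_i$.
Cut $Y$ along all horizontal sides and diagonals of the tiles. It falls into \textit{rows}
of trapezoids, each of which is a cylinder or an infinite strip. The rows that cross the
slits read, from left to right,
\begin{equation}\label{eq:row}
\dots,\quad E_{b(i)},\quad D_i,\quad E_{a(i)},\quad D_{ba(i)},\quad\dots
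\end{equation}
Every other row is a copy of a cylinder of $X_n$.

In each row apply the shear with derivative $T$ that fixes the lower boundary pointwise. By
Lemma~\ref{lem:trap} it moves the upper boundary two trapezoids to the right. In the rows
\eqref{eq:row}, the upper base of $D_i$ thus goes to that of $D_{ba(i)}$, and the upper
base of $E_i$ goes to that of $E_{ab(i)}$. In the other rows the upper boundary stays
fixed. So the shears define an affine map with derivative $T$ from $Y$ to a surface $Y'$,
which is glued from the same rows with two changes:
\begin{itemize}
\item the rest of the tile $Q_i$ sits on top of $E_{ab(i)}$, instead of $E_i$;
\item if $n\equiv2\bmod4$, then $E_i$ sits on top of $D_{ba(i)}$, instead of $D_i$.
\end{itemize}

Now give $E_i$ the new number $ba(i)$, and keep the numbers of all other trapezoids. Since
$ba=(ab)^{-1}$, this undoes both changes. By \eqref{eq:row}, the right neighbour of $D_i$
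now has the number $baa(i)=b(i)$, and its left neighbour has the number $bab(i)$. This says
that $Y'=Y(b,bab)$. Conjugating first by $b$ and then by $\kappa$, we find
$$Y'=Y(b,bab)\cong Y(b,a)\cong Y(a,b)=Y$$
as translation surfaces. Hence $T\in\Gamma(Y)$.

\subsubsection*{\boldmath Step 4: $\Gamma(Y)=\Gamma_n$}

Steps 1 to 3 and Lemma~\ref{lem:cosets} show that $\Gamma_n\subseteq\Gamma(Y)$. Conversely,
let $A\in\Gamma(Y)$. By Lemma~\ref{lem:cosets}, every $B$ in the coset $AH$ has the form
$$B=AgR^j\qquad\text{with }g\in\Gamma_n\,.$$
Here $Ag$ lies in $\Gamma(Y)$ and therefore preserves $V(Y)=V$. By Lemma~\ref{lem:vj}, the
vector $Bv_0=Agv_j$ has length at least $1$ and lies in $V\cup\frac{1}{2c}V$. This set has
finitely many points in each disc, so we can choose $B\in AH$ such that $t=|Bv_0|\geq1$ is
minimal. Write
$$B=t\,K\begin{pmatrix}1&x\\0&y\end{pmatrix}\qquad\text{with }K\in\SO
\quad\text{and}\quad 0<y=\frac{\det B}{t^2}\leq1\,.$$
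Replacing $B$ by $BT^k$ keeps $t$ and adds $k\lambda$ to $x$. So we may assume
$|x|\leq\lambda/2$, that is $s|x|\leq c$. By minimality,
$$t^2\leq|BR^{\pm1}v_0|^2=t^2\big((c\pm sx)^2+s^2y^2\big)$$
for both signs, and hence
$$1\leq(c-s|x|)^2+s^2y^2\leq c^2+s^2=1\,.$$
This forces $x=0$ and $y=1$, and then $t=1$. So $B$ is a rotation, and $Ag=BR^{-j}$ is a
rotation in $\Gamma(Y)$. Step~2 gives $Ag=\pm I$, so $A\in\Gamma_n$. This proves
Theorem~1$'$, and with it Theorems~1~a) and~1~b). \qed

\medskip
The properties of the Teichm\"uller curve can be read off from the cosets.

\begin{corollary}\label{cor:curve}
The group $\Gamma_n$ is a lattice, and $\HH/\Gamma_n$ is a sphere with
$\lfloor n/2\rfloor+1$ cusps.
\end{corollary}

\begin{proof}
In the coordinate $w=sz+c$ on the upper half plane $\HH$, the generators $T$ and $T^{-1}R$
of $H$ act as $w\mapsto w+2\cos\frac{\pi}{n}$ and $w\mapsto-1/w$. By \cite{Hec36}, these
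two maps generate a lattice with a single cusp, and the first one generates the stabiliser
of $\infty$.

By Lemma~\ref{lem:cosets} and Step~2, the $\Gamma_nR^j$ with $j\in\Z/n\Z$ are the distinct
cosets of $\Gamma_n$ in $H$. So $\Gamma_n$ is a lattice. Its cusps correspond to the orbits
of $T$ on these cosets, that is, to the $\lfloor n/2\rfloor+1$ orbits of $j\mapsto-j$ on
$\Z/n\Z$. Finally, $\Gamma_n/\{\pm I\}$ maps onto the fundamental group of the closed
surface obtained by filling in the cusps, and parabolic elements map to the identity. Since
$\Gamma_n/\{\pm I\}$ is generated by parabolic elements, this surface is a sphere.
\end{proof}

\section{The infinite coverings.}

Let $\Omega=\Z$. For all $l\in\Z$, let $a$ exchange $2l$ and $2l+1$, and let $b$ exchange
$2l-1$ and $2l$. Then $Y(a,b)$ is the surface $Y_{n,\infty}$ of \cite{Fin10}.

\begin{ThmInf}
The infinite surface $Y_{n,\infty}$ also has the Veech group $\Gamma_n$, and this group is
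a lattice.
\end{ThmInf}

\begin{proof}
The permutation $\kappa(i)=i+1$ satisfies \eqref{eq:swap}. Apply Theorem~1$'$, in which
$\Omega$ was allowed to be infinite, and Corollary~\ref{cor:curve}.
\end{proof}

\begin{remark}
On surfaces of infinite area one sometimes admits derivatives $A$ of any positive
determinant. This gives the same Veech group. After replacing $A$ by $A^{-1}$ if necessary,
we have $\det A\leq1$, and Step~4 applies without change.
\end{remark}

\end{document}
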